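\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\HA}{\mathcal{HA}^{2}}

\begin{document}

\title[Complements as transversals]
{Complements as transversals: a short proof of the classification
for Hopf algebras and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \subseteq E$ be an extension of Hopf algebras over a
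commutative ring, with a complement $H$. Agore and Militaru
classified all complements of $A$ in $E$ by equivalence classes of
deformation maps $H \to A$. We give a short, self-contained proof
which uses neither the bicrossed product nor the axioms of a matched
pair. A sub-bialgebra of $E$ is a complement exactly when it projects
bijectively onto $H$, and a coalgebra map into $E$ is determined by
its projections onto $A$ and $H$. These two facts give both directions
of the theorem at once, as a bijection between the deformation maps
and the complements themselves. The same argument covers Lie algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a group, a Lie algebra or a Hopf algebra, and let $A$ be a
subobject of $E$. Another subobject $H$ is an \emph{$A$-complement}
of $E$ when the natural map to $E$ from $A \times H$, $A \oplus H$ or
$A \ot H$, respectively, is bijective. Two $A$-complements need not be
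isomorphic, and the number $[E:A]^f$ of their isomorphism types is
called the \emph{factorization index}. Agore and Militaru \cite{AM}
studied the following question.

\medskip
\textbf{Classifying complements problem (CCP):} \textit{Starting from
one $A$-complement of $E$, find all the others and decide which of
them are isomorphic.}
\medskip

Groups provide the model. There a complement is a subgroup which is a
transversal, that is, which meets each coset $Ax$ exactly once. For
$S_3 \subset S_4$, the cyclic subgroups of order four and the normal
Klein subgroup all qualify. Once a complement $H$ is fixed, every
transversal has the form $\{r(h)h \mid h \in H\}$ for a unique map
$r : H \to A$, and it remains to say when this set is a subgroup. The
group case is solved in \cite{AMgr}. For other treatments, including
one by descent cohomology, see \cite{BM, Mes}.

For Hopf algebras, the main theorem of \cite{AM} identifies the
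isomorphism classes of $A$-complements with a quotient $\HA$ of the
set of \emph{deformation maps} $r : H \to A$. The same paper treats
Lie algebras, and versions for associative and conformal algebras
followed in \cite{Ag1, Hong}. For arbitrary Hopf algebras, the only
proof we know is the original one. It first replaces $E$ by a
bicrossed product $A \bowtie H$, using Majid's theorem
\cite[Theorem 7.2.3]{Majid}, and then takes the two directions
separately. A computation in $A \bowtie H$ turns a deformation map
into a complement, and an argument with $H$-comodules, followed by a
second computation, goes back.

Our aim is a proof as direct as the one for groups. We stay inside
$E$ and use only its two projections $\alpha : E \to A$ and
$\pi : E \to H$, which satisfy
$$
x = \alpha(x_{(1)})\, \pi(x_{(2)}).
$$
This formula is used in two ways. It shows that a sub-bialgebra is a
complement if and only if it is a \emph{transversal}, meaning that
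$\pi$ maps it bijectively onto $H$. It also shows that a coalgebra map
into $E$ is determined by its composites with $\alpha$ and $\pi$. This
reduces closure of a transversal under products to one equation in
$A$, which is the equation defining a deformation map. Each step is an
equivalence, so there is no converse left to prove.

Several ingredients come from earlier work. The theorem, the
deformation maps and the graph $h \mapsto r(h_{(1)})h_{(2)}$ are due
to Agore and Militaru. The two projections go back to the proof of
Majid's theorem. Li, Sheng and Tang \cite[Theorem 5.4]{LST}
characterize relative Rota--Baxter operators on cocommutative Hopf
algebras by their graphs. For Lie algebras, the bijection between
deformation maps and complements is made explicit in
\cite[Theorem 2.1]{Ag2}. Our contribution is the shorter route through
the Hopf case; Remarks~\ref{re:compare} compare it with the original.

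Section~\ref{se:prel} introduces the projections.
Section~\ref{se:hopf} states the classification for Hopf algebras
(Theorem~\ref{th:main}) and proves it. In Section~\ref{se:ex} we apply
the transversal criterion to the main example of \cite{AM}.
Section~\ref{se:lie} deals with Lie algebras, and
Section~\ref{se:out} records where antipodes are needed. No proof in
Sections~\ref{se:prel}, \ref{se:hopf} or \ref{se:lie} depends on a
result from the literature. Statement numbers in \cite{AM} refer to
its arXiv version.

\section{Preliminaries}\label{se:prel}

We work over a commutative ring $k$ and write
$\Delta(x) = x_{(1)} \ot x_{(2)}$. A map is \emph{unitary} if it sends
$1$ to $1$. A \emph{sub-bialgebra} of a Hopf algebra $E$ is a
subalgebra $K$ which is a direct summand of the $k$-module $E$ and
satisfies $\Delta(K) \subseteq K \ot K$. It is a \emph{Hopf
subalgebra} if it is also stable under the antipode $S$, which is not
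assumed to be bijective. These conventions agree with \cite{AM}.

Fix a Hopf subalgebra $A \subseteq E$. For a sub-bialgebra $K$, let
$m_K : A \ot K \to E$ be the multiplication map. An
\emph{$A$-complement} of $E$ is a Hopf subalgebra $K$ for which $m_K$
is bijective. Fix one $A$-complement $H$, and define
$\alpha : E \to A$ and $\pi : E \to H$ by
$$
\alpha(ah) = a\,\eps(h), \qquad \pi(ah) = \eps(a)\,h
\qquad (a \in A,\ h \in H).
$$
Since $m_H$ is an isomorphism of coalgebras, $\alpha$ and $\pi$ are
unitary coalgebra maps. For $a \in A$, $h \in H$ and $x \in E$ we have
\begin{gather}
\alpha(axh) = a\,\alpha(x)\,\eps(h), \qquad
\pi(axh) = \eps(a)\,\pi(x)\,h, \label{eq:lin}\\
x = \alpha(x_{(1)})\,\pi(x_{(2)}), \label{eq:dec}\\
\alpha(x_{(1)}) \ot \pi(x_{(2)}) = \alpha(x_{(2)}) \ot \pi(x_{(1)}).
\label{eq:flip}
\end{gather}
Indeed, it suffices to take $x = bg$ with $b \in A$ and $g \in H$.
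Then \eqref{eq:lin} and \eqref{eq:dec} follow from the definitions,
and both sides of \eqref{eq:flip} equal $b \ot g$.

By \eqref{eq:dec}, a coalgebra map $u : C \to E$ satisfies
$u(c) = \alpha u(c_{(1)})\, \pi u(c_{(2)})$. Hence \emph{$u$ is
determined by its components $\alpha u$ and $\pi u$}.

The \emph{canonical matched pair} of the factorization is given by
$$
h \tr a := \alpha(ha), \qquad h \tl a := \pi(ha).
$$
In \cite{AM} these coalgebra maps are specified by
$ha = (h_{(1)} \tr a_{(1)})(h_{(2)} \tl a_{(2)})$; applying $\alpha$
and $\pi$ to that relation gives the formulas above. For us $\tr$ and
$\tl$ are only abbreviations.

Let $CoZ^1(H,A)$ be the set of unitary coalgebra maps $r : H \to A$
which are \emph{cocentral}, that is,
$r(h_{(1)}) \ot h_{(2)} = r(h_{(2)}) \ot h_{(1)}$ for all $h \in H$.
By a \emph{section} we mean a unitary coalgebra map $s : H \to E$ with
$\pi s = \Id_H$.

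\begin{lemma}\label{le:sec}
The assignment $s \mapsto \alpha s$ is a bijection from the set of
sections onto $CoZ^1(H,A)$. Its inverse sends $r$ to the map
$s_r(h) := r(h_{(1)})\,h_{(2)}$.
\end{lemma}

\begin{proof}
Let $s$ be a section and $r = \alpha s$. At $x = s(h)$, equation
\eqref{eq:flip} says that $r$ is cocentral and \eqref{eq:dec} says
that $s = s_r$. If $r \in CoZ^1(H,A)$, then $s_r$ preserves unit and
counit, $\alpha s_r = r$, $\pi s_r = \Id_H$, and cocentrality gives
$$
\Delta s_r(h) = r(h_{(1)})h_{(3)} \ot r(h_{(2)})h_{(4)}
= r(h_{(1)})h_{(2)} \ot r(h_{(3)})h_{(4)}
= s_r(h_{(1)}) \ot s_r(h_{(2)}). \qedhere
$$
\end{proof}

\section{Classifying complements for Hopf algebras}\label{se:hopf}

We keep $A$, $E$ and $H$ as above, and recall the notions of
\cite[Definitions 2.3 and 2.4]{AM}.

\begin{definition}\label{de:def}
For $r \in CoZ^1(H,A)$, let $H_r$ be the coalgebra $H$ equipped with
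the product
$$
h \bullet_r g := \bigl(h \tl r(g_{(1)})\bigr)\, g_{(2)}.
$$
We call $r$ a \emph{deformation map} if, for all $h$, $g \in H$,
\begin{equation}\label{eq:def}
r(h \bullet_r g) = r(h_{(1)})\,\bigl(h_{(2)} \tr r(g)\bigr).
\end{equation}
The set of these maps is denoted by $\DM(H, A \,|\, (\tr,\tl))$. For
two of them we write $r \sim R$ if some unitary coalgebra automorphism
$\sigma$ of $H$ satisfies, for all $h$, $g \in H$,
\begin{equation}\label{eq:equiv}
\sigma(h \bullet_r g)
= \bigl(\sigma(h) \tl R(\sigma(g_{(1)}))\bigr)\,\sigma(g_{(2)}).
\end{equation}
\end{definition}

The result to be proved is \cite[Theorem 2.5]{AM}.

\begin{theorem}[Classification of complements]\label{th:main}
Let $H$ be an $A$-complement of the Hopf algebra $E$, with canonical
matched pair $(A, H, \tr, \tl)$.

$(1)$ The relation $\sim$ on $\DM(H, A \,|\, (\tr,\tl))$ is an
equivalence relation.

$(2)$ Let $\HA(H, A \,|\, (\tr,\tl))$ be its set of classes. Then
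$r \mapsto H_r$ induces a bijection from this set onto the set of
isomorphism classes of $A$-complements of $E$. Consequently
$$
[E:A]^f = |\HA(H, A \,|\, (\tr,\tl))|.
$$
\end{theorem}

The proof has two steps. The first identifies complements with
transversals.

\begin{theorem}[Recognition of complements]\label{th:rec}
A sub-bialgebra $K$ of $E$ is an $A$-complement if and only if
$\pi|_K : K \to H$ is bijective.
\end{theorem}

\begin{proof}
The endomorphism $\theta(a \ot x) = a\,\alpha(x_{(1)}) \ot x_{(2)}$ of
$A \ot K$ is invertible, with inverse
$a \ot x \mapsto a\,S(\alpha(x_{(1)})) \ot x_{(2)}$. By
\eqref{eq:dec},
\begin{equation}\label{eq:fact}
m_K = m_H \circ (\Id_A \ot \pi|_K) \circ \theta .
\end{equation}
Thus $m_K$ is bijective if and only if $\Id_A \ot \pi|_K$ is. Since
$A = k1 \oplus \ker \eps$, this holds if and only if $\pi|_K$ is
bijective.

When $m_K$ is bijective, $K$ is automatically stable under $S$.
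Indeed, the map $p : E \to K$, $p(ax) = \eps(a)x$ for $a \in A$ and
$x \in K$, is right $K$-linear and unitary. So for $x \in K$,
$$
S(x) = p\bigl(S(x_{(1)})\,x_{(2)}\bigr)\,S(x_{(3)})
= p\bigl(S(x_{(1)})\bigr)\,x_{(2)}\,S(x_{(3)})
= p(S(x)) \in K. \qedhere
$$
\end{proof}

The second step decides which transversals are closed under products.
It contains both the deformation theorem and the description theorem
of \cite[Theorems 2.6 and 2.8]{AM}.

\begin{theorem}[Parametrization of complements]\label{th:par}
The assignment $r \mapsto s_r(H)$ is a bijection from
$\DM(H, A \,|\, (\tr,\tl))$ onto the set of all $A$-complements of
$E$. For every deformation map $r$, $H_r$ is a Hopf algebra with unit
$1_H$, and $s_r : H_r \to s_r(H)$ is an isomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
The image of a section $s$ is the set of fixed points of the
idempotent $s\pi$. It is therefore a $k$-direct summand and a
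subcoalgebra containing $1$, and $s$ is the inverse of
$\pi|_{s(H)}$. Conversely, if $\pi$ is bijective on a sub-bialgebra
$K$, then $(\pi|_K)^{-1}$ is a section with image $K$. By
Theorem~\ref{th:rec} and Lemma~\ref{le:sec}, the map
$r \mapsto s_r(H)$ is thus a bijection onto the $A$-complements from
the set of those $r \in CoZ^1(H,A)$ for which $s_r(H)$ is closed under
multiplication.

Let $r \in CoZ^1(H,A)$ and $s = s_r$. Consider the coalgebra map
$$
u : H \ot H \to E, \qquad
u(h \ot g) = s(h)s(g) = r(h_{(1)}) \cdot h_{(2)}r(g_{(1)}) \cdot g_{(2)}.
$$
By \eqref{eq:lin}, its components are
$$
\alpha u(h \ot g) = r(h_{(1)})\bigl(h_{(2)} \tr r(g)\bigr),
\qquad \pi u(h \ot g) = h \bullet_r g .
$$
The coalgebra map $s\pi u$ has components $r\pi u$ and $\pi u$. Since
coalgebra maps into $E$ are determined by their components,
$$
s(H) \text{ is closed under multiplication}
\iff u = s\pi u \iff \alpha u = r\pi u .
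$$
The last equation is \eqref{eq:def}, which proves the first
assertion. The middle equation reads $s(h)s(g) = s(h \bullet_r g)$.
So the unitary coalgebra isomorphism $s : H \to s(H)$ carries the Hopf
algebra structure of $s(H)$ back to $H_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Because $\sigma$ is a coalgebra map, the right side of
\eqref{eq:equiv} is $\sigma(h) \bullet_R \sigma(g)$. Hence $r \sim R$
means that $H_r$ and $H_R$ are isomorphic as bialgebras, and so as
Hopf algebras. Under the bijection of Theorem~\ref{th:par}, the
relation $\sim$ therefore becomes isomorphism of $A$-complements. Both
statements follow.
\end{proof}

\begin{remarks}\label{re:compare}
1. The antipode of $H_r$ is $\pi S s_r$. It sends $h$ to
$\pi\bigl(S(h_{(2)})\,S(r(h_{(1)}))\bigr)
= S(h_{(2)}) \tl S(r(h_{(1)}))$, which is the formula in
\cite[Theorem 2.6]{AM}.

2. The proofs of \cite[Theorems 2.6 and 2.8]{AM} each contain an
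invertibility argument and a computation of products in
$A \bowtie H$. Here the factorization \eqref{eq:fact} replaces both
invertibility arguments, and the comparison of $u$ with $s\pi u$
replaces both computations. Majid's theorem, the matched pair axioms
and the comodule structure on a complement are not needed. The map
$\theta$ is the familiar untwisting map of Hopf module theory, and a
form of it occurs in the proof of \cite[Theorem 2.6]{AM}.
Lemma~\ref{le:sec} is the counterpart of \cite[Lemma 1.4]{AM}.

3. Stability under the antipode corresponds to \cite[Lemma 1.5]{AM}.
The proof given there treats $\alpha$ as an algebra map, which it can
be only if $\tr$ is trivial. One-sided linearity is enough, as we have
seen. A similar argument for monoids appears in \cite[Section 3]{BM}.
\end{remarks}

\section{Examples}\label{se:ex}

Theorem~\ref{th:rec} lets one list complements without computing the
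matched pair. We illustrate this by recovering the deformations found
in \cite[Theorem 3.1]{AM}.

\begin{example}
Let $k$ be a field of characteristic $\neq 2$, and let $\omega$,
$\eta \in k$ be $n$-th roots of unity. The $4n^2$-dimensional Hopf
algebra $E$ of \cite[Section 3]{AM} is generated by commuting
group-like elements $g$, $c$, $d$ and an element $x$ with
$\Delta(x) = x \ot 1 + g \ot x$. The remaining relations are
$$
g^2 = c^n = d^n = 1, \quad x^2 = 0, \quad xg = -gx, \quad
cx = \omega\, xc, \quad xd = \eta\, dx .
$$
Let $A$ be generated by $d$. The subalgebra $H = H_{4n,\omega}$
generated by $g$, $x$, $c$ is an $A$-complement, with basis
$c^m g^i x^j$ for $0 \le m < n$ and $i$, $j \in \{0,1\}$.

For $0 \le p < n$, let $K_p$ be the sub-bialgebra generated by $g$,
$x$ and $d^p c$. It is spanned by the elements $d^{pm} c^m g^i x^j$,
which $\pi$ sends to the basis of $H$. So $K_p$ is an $A$-complement.
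From $(d^p c)\,x = \omega\eta^{-p}\, x\,(d^p c)$ we get
$K_p \cong H_{4n,\,\omega\eta^{-p}}$.

Now let $s_r(H)$ be any $A$-complement. Cocentrality at $x$ reads
$$
r(x) \ot 1 + r(g) \ot x = 1 \ot x + r(x) \ot g,
$$
so $r(x) = 0$ and $r(g) = 1$. The element $r(c)$ is group-like, so it
equals some $d^p$. Then $s_r$ sends $g$, $x$, $c$ to $g$, $x$,
$d^p c$. Thus $s_r(H)$ contains $K_p$, and the two are equal by
dimension. The $A$-complements of $E$ are therefore exactly
$K_0, \dots, K_{n-1}$.
\end{example}

\section{Classifying complements for Lie algebras}\label{se:lie}

For Lie algebras, \eqref{eq:dec} becomes $x = \alpha(x) + \pi(x)$ and
the argument is linear algebra. We include it to cover both
classification theorems of \cite{AM}; compare
\cite[Theorem 2.1 and Lemma 3.1]{Ag2}.

Let $\Xi = \g \oplus \h$ as a $k$-module, where $\g$ and $\h$ are Lie
subalgebras of $\Xi$, and let $\alpha : \Xi \to \g$ and
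$\pi : \Xi \to \h$ be the projections. The canonical matched pair is
$x \tr a := \alpha[x,a]$ and $x \tl a := \pi[x,a]$, for $x \in \h$ and
$a \in \g$.

\begin{definition}
For a linear map $r : \h \to \g$, let $\h_r$ be the module $\h$ with
the bracket
$$
[x,y]_r := [x,y] + x \tl r(y) - y \tl r(x).
$$
We call $r$ a \emph{deformation map} if, for all $x$, $y \in \h$,
\begin{equation}\label{eq:deflie}
r([x,y]_r) = [r(x), r(y)] + x \tr r(y) - y \tr r(x).
\end{equation}
For deformation maps $r$ and $R$, we write $r \sim R$ if some linear
automorphism $\sigma$ of $\h$ satisfies
$\sigma([x,y]_r) = [\sigma(x), \sigma(y)]_R$ for all $x$, $y \in \h$.
\end{definition}

These are \cite[Definitions 4.1 and 4.4]{AM} with the terms
rearranged. In the second of those definitions, the term
$\sigma(x) \tl R(\sigma(x))$ is a misprint for
$\sigma(x) \tl R(\sigma(y))$. The next statement contains
\cite[Theorem 4.5]{AM}.

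\begin{theorem}\label{th:lie}
The assignment $r \mapsto \{r(x) + x \mid x \in \h\}$ is a bijection
from the deformation maps onto the $\g$-complements of $\Xi$, and the
complement attached to $r$ is isomorphic to $\h_r$. The relation
$\sim$ is an equivalence relation, and its set of classes
$\HA(\h, \g \,|\, (\tr,\tl))$ is in bijection with the isomorphism
classes of $\g$-complements. In particular,
$[\Xi : \g]^f = |\HA(\h, \g \,|\, (\tr,\tl))|$.
\end{theorem}

\begin{proof}
Since $\g = \ker \pi$, a submodule $V$ satisfies $\Xi = \g \oplus V$
if and only if $\pi|_V$ is bijective. Equivalently, $V$ is the image
of $s(x) = r(x) + x$ for a unique linear map $r : \h \to \g$. Put
$u(x,y) = [s(x), s(y)]$. By bilinearity,
$$
\alpha u(x,y) = [r(x), r(y)] + x \tr r(y) - y \tr r(x),
\qquad \pi u(x,y) = [x,y]_r .
$$
Now $V$ is a subalgebra if and only if $u = s\pi u$, that is, if and
only if $\alpha u = r\pi u$. This is \eqref{eq:deflie}. In that case
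$u = s\pi u$ shows that $s : \h_r \to V$ is an isomorphism of Lie
algebras. Finally, $r \sim R$ means $\h_r \cong \h_R$, so $\sim$
corresponds to isomorphism of complements.
\end{proof}

\section{Outlooks}\label{se:out}

The antipode of $A$ was used only to invert $\theta$, and that of $E$
only to obtain $S(K) \subseteq K$. Suppose then that $E$ and $H$ are
merely bialgebras, while $A$ is a Hopf algebra. The same proofs give
Theorems~\ref{th:main}, \ref{th:rec} and \ref{th:par} with complements
and isomorphisms understood in the sense of bialgebras.

The hypothesis on $A$ cannot be dropped. Let $M = \{1, e\}$ be the
monoid with $e^2 = e$, and take $E = k[M \times M]$,
$A = k[M \times 1]$ and $H = k[1 \times M]$, with $k \neq 0$. The span
$K$ of the diagonal is a sub-bialgebra which $\pi$ maps bijectively
onto $H$, but $AK$ does not contain $(1,e)$.

The counit is essential to our method, since it defines both
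projections. Among the other settings proposed in \cite{AM}, this
singles out the following one.

\medskip
\textbf{Question:} \emph{Is there an analogue of
Theorem~\ref{th:rec} for locally compact quantum groups, where a
bounded counit need not be available?}

\end{document}
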